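# Levi-Civita connections on noncommutative differential forms without concordance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finitely generated projective module of one-forms with a nondegenerate Hermitian metric has a Hermitian torsion-free connection if and only if one explicit three-form vanishes. This removes the concordance, positivity, C\*-algebra and splitting hypotheses from the existence theorem of Mesland and Rennie. For positive metrics we show that their uniqueness hypothesis holds automatically for a class of braidings that includes $2\Psi-1$ and non-involutive twists of it. When the two-forms are defined by dividing out the junk, we obtain a uniqueness theorem that involves no braiding. We also give existence theorems for bimodule connections, an application to toric deformations, and a non-concordant spectral triple to which the results apply.

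## 1. Previous results

Mesland and Rennie [MR] consider one-forms with a positive inner product over a spectrally invariant dense subalgebra of a C\*-algebra. Their two-forms are the range of a projection $1-\Psi$ on the two-tensors. They assume that $P=\Psi\otimes1$ and $Q=1\otimes\Psi$ are *concordant*, meaning that the three-tensors decompose as
$$(\operatorname{Im}P\cap\operatorname{Im}Q)\oplus(\ker P+\ker Q).$$
They prove the following.

* A Hermitian torsion-free connection exists if and only if two Neumann series, in $PQ$ and $QP$, have the same sum ("†-concordance") [MR, §4.4].
* For a fixed braiding, there is at most one Hermitian torsion-free †-bimodule connection, provided a certain map is injective [MR, §5.2]. No general existence theorem for bimodule connections is given.
* Existence and uniqueness hold for $\mathbb T^2$-deformations of compact manifolds, for an invariant metric and a prescribed braiding [MR, §6].

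The closest other results that I know are these.

* Flamant, Mesland and Rennie [FMR] remove the analytic hypotheses for *centred* bimodules, building on work of Bhowmick, Goswami and coauthors (see also [BGL]). They stress that their argument does not extend to non-centred bimodules.
* Arnlind and Hildebrandsson [AH] show, for derivation-based calculi, that the two-form obtained from the metric must be closed. They prove sufficiency in the free case. Their condition is the model for the obstruction used here.
* There are existence and uniqueness theorems in the presence of Hopf symmetry: for triangular symmetry [A], for quantum groups under an invertibility hypothesis [AW], and for covariant metrics on irreducible quantum flag manifolds and cocycle deformations [BGKO, BGG].

Theorems A–D below assume no concordance, centredness, freeness or Hopf symmetry.

## 2. Definitions and new results

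### Calculi and metrics

Let $B$ be a unital complex $*$-algebra, and $d:B\to E$ a derivation into a bimodule with $E=\operatorname{span}B\,dB$. Let $\dagger$ be an antilinear involution of $E$ with $(axb)^\dagger=b^*x^\dagger a^*$ and $(da)^\dagger=-d(a^*)$. Tensor products are over $B$. Put $T^n=E^{\otimes n}$ and $(x_1\otimes\dots\otimes x_n)^\dagger=x_n^\dagger\otimes\dots\otimes x_1^\dagger$.

The *junk* is the bimodule
$$J=\Big\{\sum da_i\otimes db_i:\ \sum a_i\,db_i=0\Big\}.$$
Fix any sub-bimodule $R=R^\dagger$ of $T^2$ containing $J$, and set
$$\Omega^2=T^2/R,\qquad \Omega^3=T^3/(R\otimes E+E\otimes R),\qquad \mathrm{Sym}^3=(R\otimes E)\cap(E\otimes R).$$
Write $\wedge$ for the quotient maps. The formula $d(a\,db)=da\wedge db$ defines $d:E\to\Omega^2$, which commutes with $\dagger$ and obeys the graded Leibniz rules. By those rules,
$$D:T^2\to\Omega^3,\qquad D(x\otimes y)=dx\wedge y-x\wedge dy$$
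is well defined. Note that $DJ=0$.

Assume that $E$ is finitely generated projective as a right module. A *metric* is a right $B$-valued Hermitian form $\langle\cdot|\cdot\rangle$ such that $x\mapsto\langle x|\cdot\rangle$ is a bijection $E\to\operatorname{Hom}_B(E,B)$. It need not be positive or compatible with the left action.

Put $(x,y)=\langle x^\dagger|y\rangle$, so that $(ax,yb)=a(x,y)b$ and $(x,y)^*=(y^\dagger,x^\dagger)$. Define contractions by
$$x\lrcorner(y\otimes X)=(x,y)X,\qquad (X\otimes x)\llcorner y=X(x,y).$$
For $A\in T^{n+1}$ write $\widehat A(y)=A\llcorner y$. By projectivity, $A\mapsto\widehat A$ is a bijection onto the right-linear maps $E\to T^n$. The *metric tensor* $G=G_1\otimes G_2\in T^2$ (summation understood) is defined by $\widehat G=\mathrm{id}$.

A *connection* is a linear map $\nabla:E\to T^2$ with $\nabla(xa)=\nabla(x)a+x\otimes da$. Its conjugate $\overline\nabla=-\dagger\nabla\dagger$ is a left connection: $\overline\nabla(ax)=a\overline\nabla x+da\otimes x$. As in [MR], $\nabla$ is *torsion-free* if $\wedge\nabla=-d$, and *Hermitian* if
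$$d(x,y)=x\lrcorner\nabla y+(\overline\nabla x)\llcorner y .$$

**Theorem A (existence).** *A Hermitian torsion-free connection exists if and only if*
$$DG=0\quad\text{in }\Omega^3 .$$
*These connections then form an affine space over $\{A\in\mathrm{Sym}^3:A=A^\dagger\}$.*

There are three immediate consequences.

* In the concordant case, †-concordance is equivalent to $DG=0$.
* If $DR=0$, for instance if $R=J$, then $D$ descends to $d:\Omega^2\to\Omega^3$ and the criterion is $d(\wedge G)=0$. In that case every quantum symmetric metric ($\wedge G=0$) has a Hermitian torsion-free connection.
* If $\Omega^3=0$, every metric has one.

### Bimodule connections

Theorems B–D concern the *Hermitian differential structures* of [MR], without concordance. Thus:

* $B$ is dense and spectrally invariant, at all matrix levels, in a C\*-algebra;
* the metric is positive definite, with a finite frame;
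* $(xa,y)=(x,ay)$ (this is implicit in [MR], as noted in [FMR]);
* $R=\operatorname{Im}\Psi$ for a self-adjoint bimodule projection $\Psi$ commuting with $\dagger$.

Let $d_\Psi:E\to\ker\Psi$ be the lift of $d$.

Let $\sigma$ be a bimodule automorphism of $T^2$. A *$\sigma$-connection* is a connection with
$$\nabla(ax)=a\nabla x+\sigma^{-1}(da\otimes x).$$
The *braiding* $\sigma$ is determined by $\nabla$, and $\sigma\nabla$ is a left connection. Following [BM], $\nabla$ is a *quantum Levi-Civita connection* (QLC) if it is torsion-free and
$$N_\sigma(\nabla):=(\nabla\otimes1+1\otimes\sigma\nabla)G=0 .$$
It is *real* if $\sigma\nabla=\overline\nabla$ and $\sigma\dagger=\dagger\sigma^{-1}$. By (1) below, the real QLCs are exactly the Hermitian torsion-free †-bimodule connections of [MR].

A *twist* is a positive bimodule automorphism $K$ of $E$ with $K\dagger K=\dagger$. The main case is $K=1$. General $K$ allows braidings with $\sigma^2\ne1$. The model is the Podleś sphere, with $K=q^{\pm1}$ on the two summands of $E$. We write $K_i$ for $K$ acting on factor $i$, and $\sigma_i$ for $\sigma$ acting on factors $i,i+1$.

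Let $\mathcal Z=\{A\in T^3:aA=Aa\text{ for all }a\in B\}$. The *rotation* $\rho:\mathcal Z\to\mathcal Z$ is defined by $(\rho A)\llcorner x=x\lrcorner A$; see §4.

**Theorem B (uniqueness).**

1. *For each twist $K$ there is at most one QLC whose braiding agrees with $K\otimes K$ on $R$. It is automatically real.*
2. *For $K=1$ its braiding is $2\Psi-1$. A Hermitian torsion-free connection is this QLC if and only if $\Psi\overline\nabla=\Psi\nabla$.*
3. *If $R=J$, there is at most one Hermitian torsion-free connection with self-adjoint Hessian, meaning $\nabla d(a^*)=(\nabla da)^\dagger$ for all $a$. Such a connection is the same thing as the QLC in part 2.*
4. *For an arbitrary $\sigma$ that admits a real QLC, the real QLC is unique if and only if $\rho+\sigma_1$ is injective on $\mathcal Z\cap\mathrm{Sym}^3$.*

The injectivity in part 4 is the hypothesis of [MR], which is therefore also necessary. Some restriction on $\sigma$ is needed in part 1: on a manifold with $\Psi=1$ and $\sigma$ the flip, every metric connection is a QLC.

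**Theorem C (Koszul formula).** *Let $K$ be a twist and $\sigma$ a bimodule automorphism of $T^2$ with $\sigma=K\otimes K$ on $R$ and $(1+\sigma)T^2\subset R$. (The last condition is necessary for a QLC.) The operator $L=\rho+K_1K_2$ on $\mathcal Z$ is injective. It is bijective in each of the following cases:*

* *(a) $\dim\mathcal Z<\infty$, which holds if the C\*-closure of $B$ has trivial centre;*
* *(b) $K=1$ and some faithful state $\tau$ satisfies $\tau((x,y))=\tau((y,x))$ on $E$. Then $L^{-1}=\frac12(1-\rho+\rho^2)$.*

*Whenever $L$ is bijective, a QLC with braiding $\sigma$ exists if and only if the following hold:*

* *(i) $\sigma(x\otimes y)\llcorner z=x\lrcorner\sigma^{-1}(y\otimes z)$ for all $x,y,z\in E$;*
* *(ii) some $\sigma$-connection $\nabla_0$ exists;*
* *(iii) the connection $\nabla^{\mathrm{Kos}}=\nabla_0-\widehat{L^{-1}C}$ is torsion-free, where*
$$C=\rho N_\sigma(\nabla_0)+(K_1K_2-\sigma_1)t,\qquad \widehat t=(1-\Psi)\nabla_0+d_\Psi .$$

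*The connection $\nabla^{\mathrm{Kos}}$ does not depend on $\nabla_0$, and it is the QLC when one exists.*

The next theorem needs neither (iii) nor surjectivity of $L$. For a $\sigma$-connection with $\sigma^2=1$, let
$$\nabla^{(2)}(x\otimes y)=\sigma_2(\nabla x\otimes y)+x\otimes\nabla y$$
be the tensor product connection. Call $\sigma$ *parallel* if $\nabla^{(2)}\sigma=\sigma_1\nabla^{(2)}$.

**Theorem D.** *Let $\sigma=2\Psi-1$ satisfy (i) and $\sigma G=G$. Suppose $\sigma$ is parallel for some torsion-free $\sigma$-connection $\nabla_0$. Then the QLC with braiding $\sigma$ exists, is unique, and equals $\nabla_0+\widehat A$, where*
$$A=\tfrac12(1-\sigma_1\sigma_2-\sigma_2\sigma_1)\nabla_0^{(2)}G .$$

**Theorem E (toric deformations).** *Let $\mathbb T^n$ act smoothly on a closed manifold $M$, and let $\Omega^\bullet(M_\theta)$ be the deformed de Rham algebra.*

1. *A metric on the right module $\Omega^1(M_\theta)$, not necessarily invariant or positive, has a Hermitian torsion-free connection if and only if the two-form $\wedge G$ is closed.*
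2. *For an invariant Riemannian metric there is exactly one QLC, with no braiding prescribed and no reality assumed.*

## 3. Proof of Theorem A

Left and right contractions commute on $T^n$ for $n\ge2$, and $(X\llcorner y)^\dagger=y^\dagger\lrcorner X^\dagger$. So $A\mapsto(\cdot\lrcorner A)$ is a bijection onto the left-linear maps.

Since $(x\lrcorner G,y)=(x,G\llcorner y)=(x,y)$, we have $x\lrcorner G=x$. Applying $\dagger$ gives $G^\dagger=G$.

For a connection $\nabla$ and a left connection $\nabla'$, put
$$N(\nabla,\nabla')=\nabla G_1\otimes G_2+G_1\otimes\nabla'G_2\in T^3 .$$
The two Leibniz rules make this well defined. From $y=G_1(G_2,y)$ and $x=(x,G_1)G_2$ we get
$$\nabla y=\nabla(G_1)(G_2,y)+G_1\otimes d(G_2,y),\qquad \nabla'x=(x,G_1)\nabla'G_2+d(x,G_1)\otimes G_2 .$$
Contracting, and using $(x,G_1)(G_2,y)=(x,y)$, gives
$$x\lrcorner\nabla y+(\nabla'x)\llcorner y-d(x,y)=x\lrcorner N(\nabla,\nabla')\llcorner y.\tag{1}$$
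Thus $\nabla$ is Hermitian if and only if $N(\nabla,\overline\nabla)=0$. Also, $G^\dagger=G$ gives
$$N(\nabla,\nabla')^\dagger=-N(\overline{\nabla'},\overline\nabla),\qquad\text{where }\overline{\nabla'}=-\dagger\nabla'\dagger.\tag{2}$$

*Step 1: torsion-free connections exist.* Fix an expression for $G$. Then $x\mapsto G_1\otimes d(G_2,x)$ is a connection. Its torsion $\wedge\nabla+d:E\to\Omega^2$ is right-linear, so by projectivity it lifts to a right-linear map $E\to T^2$. Subtracting the lift gives a torsion-free connection $\nabla_0$. The torsion-free connections are exactly $\nabla_0+\widehat A$ with $A\in R\otimes E$.

*Step 2: the equation.* Put $N=N(\nabla_0,\overline\nabla_0)$. By (2), $N^\dagger=-N$. The conjugate of $\nabla_0+\widehat A$ is $x\mapsto\overline\nabla_0x-x\lrcorner A^\dagger$. Moreover,
$$(A\llcorner G_1)\otimes G_2=A,\qquad G_1\otimes(G_2\lrcorner A^\dagger)=A^\dagger .$$
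Hence $\nabla_0+\widehat A$ is Hermitian if and only if
$$N+A-A^\dagger=0.\tag{3}$$

*Step 3: the obstruction.* From $\wedge\nabla_0=-d$ we get $\wedge\overline\nabla_0=d$. Therefore
$$\wedge N=-dG_1\wedge G_2+G_1\wedge dG_2=-DG .$$
If (3) holds with $A\in R\otimes E$, then $A^\dagger\in E\otimes R$, so $DG=0$.

Conversely, suppose $DG=0$. Write $N=U+V$ with $U\in R\otimes E$ and $V\in E\otimes R$, and set
$$A=\tfrac12(V^\dagger-U)\in R\otimes E .$$
Then $A-A^\dagger=\frac12(N^\dagger-N)=-N$, which is (3).

Finally, the differences of solutions of (3) are the $\dagger$-fixed elements of $R\otimes E$, and these lie in $\mathrm{Sym}^3$. ∎

## 4. Rotation and uniqueness

In §§4–5 we work with a Hermitian differential structure. Then $(xa)\lrcorner X=x\lrcorner(aX)$ and $X\llcorner(ay)=(Xa)\llcorner y$. Consequently, for $A\in T^3$ the following are equivalent: $A$ is central; $\widehat A$ is a bimodule map; $x\mapsto x\lrcorner A$ is a bimodule map.

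So $\rho$ is a well-defined bijection of $\mathcal Z$. It is the rotation familiar from planar algebras [Jo]. For a twist we have $(Kx,Ky)=(x,y)$, and the definition of $\rho$ gives
$$\rho\sigma_2=\sigma_1\rho,\qquad \rho K_1=K_3\rho,\qquad\rho K_2=K_1\rho,\qquad\rho K_3=K_2\rho.\tag{4}$$

Extend the pairing to $T^n$ by $(X,y_1\otimes\dots\otimes y_n)=X\llcorner y_1\llcorner\cdots\llcorner y_n$. Then $\langle X|Y\rangle=(X^\dagger,Y)$ is the usual inner product on $T^n$. It is positive definite, since tensor products of frames are frames.

**Lemma 1.** *For $A\in\mathcal Z$ and $Y\in T^3$ we have $(\rho^3A,Y)=(Y,A)$. For every twist $K$, the operator $\rho+K_1K_2$ is injective on $\mathcal Z$.*

*Proof.* Since left and right contractions commute,
$$\rho^3A\llcorner x\llcorner y\llcorner z=x\lrcorner(\rho^2A\llcorner y\llcorner z)=x\lrcorner y\lrcorner(\rho A\llcorner z)=x\lrcorner y\lrcorner z\lrcorner A=(x\otimes y\otimes z,A).$$
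Suppose $\rho A=-K_1K_2A$, and put $k=K_1K_2K_3$. By (4), $\rho^3A=-k^2A$. Taking $Y=A^\dagger$ gives
$$0\le(A^\dagger,A)=-(k^2A,A^\dagger)=-(kA,(kA)^\dagger)\le0 .$$
Hence $A=0$. ∎

Subtracting (1) for the pair $x,ay$ from (1) for the pair $xa,y$ gives, with $N=N(\nabla,\nabla')$,
$$\big(\nabla'(xa)-\nabla'(x)a\big)\llcorner y-x\lrcorner\big(\nabla(ay)-a\nabla y\big)=x\lrcorner(aN-Na)\llcorner y.\tag{5}$$

**Lemma 2.** *Let $\nabla$ be a $\sigma$-connection.*

1. *$N_\sigma(\nabla)$ is central if and only if condition (i) of Theorem C holds.*
2. *If $\nabla$ is torsion-free, then $(1+\sigma^{\pm1})T^2\subset R$, and hence $\sigma R=R$.*
3. *The $\sigma$-connections are the $\nabla+\widehat A$ with $A\in\mathcal Z$, and*
$$N_\sigma(\nabla+\widehat A)=N_\sigma(\nabla)+\rho^{-1}(\rho+\sigma_1)A .$$

*Proof.* For part 1, take $\nabla'=\sigma\nabla$ in (5). The left side becomes $\sigma(x\otimes da)\llcorner y-x\lrcorner\sigma^{-1}(da\otimes y)$, and the tensors $x\otimes da\otimes y$ span $T^3$.

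For part 2, apply $\wedge$ to the formula for $\nabla(ax)$. This gives $\wedge\sigma^{-1}(da\otimes x)=-da\wedge x$. Also $1+\sigma=(1+\sigma^{-1})\sigma$.

For part 3, the differences of $\sigma$-connections are the bimodule maps. The change in $N_\sigma$ is $A+G_1\otimes\sigma(A\llcorner G_2)=A+\sigma_2\rho^{-1}A$. Now use (4). ∎

### Proof of Theorem B

**Part 1.** Put $\kappa=K\otimes K$. Suppose two QLCs have braidings $\sigma,\sigma'$, both equal to $\kappa$ on $R$.

*The braidings agree.* By Lemma 2, $\delta=\sigma-\sigma'$ kills $R$ and has image in $R$. Therefore
$$\sigma^{-1}-\sigma'^{-1}=-\sigma^{-1}\delta\sigma'^{-1}=\kappa^{-1}\delta .$$
Both braidings satisfy (i). Subtracting the two identities gives
$$\delta(x\otimes y)\llcorner z=K^{-1}\big(Kx\lrcorner\delta(y\otimes z)\big).$$
Using this twice,
$$(\delta(x\otimes y),z\otimes w)=(Kx,\delta(y\otimes z)\llcorner Kw)=(K^2x\otimes Ky,\delta(z\otimes Kw)).$$
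That is, $(\delta\xi,\eta)=(K_1\kappa\xi,\delta K_2\eta)$ for $\xi,\eta\in T^2$.

Take $\zeta=(\delta\xi)^\dagger\in R$ and $\eta=K_2^{-1}\zeta$. The right side vanishes, so $\langle\zeta|K_2^{-1}\zeta\rangle=0$. As $K_2$ is positive and invertible, $\zeta=0$. Thus $\sigma=\sigma'$.

*The connections agree.* By Lemma 2 they differ by $\widehat A$, with $A\in\mathcal Z\cap(R\otimes E)$ and $(\rho+\sigma_1)A=0$. Since $\sigma_1A=K_1K_2A$, Lemma 1 gives $A=0$.

*Reality.* Let $\nabla$ be such a QLC, and put $\widetilde\nabla=\overline{\sigma\nabla}$ and $\widetilde\sigma=\dagger\sigma^{-1}\dagger$. Conjugating the identity $\sigma\nabla(xa)=\sigma\nabla(x)a+\sigma(x\otimes da)$ shows that $\widetilde\nabla$ is a $\widetilde\sigma$-connection. It is torsion-free because $\wedge\sigma\nabla=d$.

We have $\widetilde\sigma\widetilde\nabla=\overline\nabla$, so $\widetilde\nabla$ is a QLC by (2). On $R$ we have $\widetilde\sigma=\dagger\kappa^{-1}\dagger=\kappa$. Uniqueness gives $\widetilde\nabla=\nabla$ and $\widetilde\sigma=\sigma$, which is reality.

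**Part 2.** Let $\sigma$ be the braiding of a QLC, with $\sigma=1$ on $R$. Since $(1+\sigma)T^2\subset R$, we have $\sigma^2=1$ and $\ker(1-\sigma)=R$. Applying (i) twice gives
$$(\sigma\xi,\eta)=(\xi,\sigma\eta).\tag{6}$$
If $\xi\in R$ and $\sigma\eta=-\eta$, then $\xi^\dagger\in R$, and (6) gives $\langle\xi|\eta\rangle=0$. So $\ker(1+\sigma)\subset R^\perp=\ker\Psi$, and $\sigma=2\Psi-1$.

For any torsion-free connection,
$$(2\Psi-1)\nabla=\Psi\nabla+d_\Psi,\qquad \overline\nabla=\Psi\overline\nabla+d_\Psi .$$
So $\Psi\overline\nabla=\Psi\nabla$ is equivalent to $\overline\nabla=(2\Psi-1)\nabla$. For Hermitian $\nabla$, this says exactly that $\nabla$ is a real QLC with braiding $2\Psi-1$.

**Part 3.** The Hessian condition says $\overline\nabla d=\nabla d$. For a torsion-free connection, $H:=\nabla d$ takes values in $R$. So the QLC of part 2 satisfies the condition.

Conversely, let $\nabla$ be Hermitian and torsion-free, with $\overline\nabla d=\nabla d=H$. Define a derivation $S:B\to T^3$ by
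$$S(a)\llcorner y=\nabla(ay)-a\nabla y .$$
By (5), $\overline\nabla(xa)-\overline\nabla(x)a=x\lrcorner S(a)$. Apply first $\nabla$ and then $\overline\nabla$ to $d(ab)=da\,b+a\,db$:
$$H(ab)=H(a)b+da\otimes db+aH(b)+S(a)\llcorner db,$$
$$H(ab)=H(a)b+da\otimes db+aH(b)+da\lrcorner S(b).$$
Hence $S(a)\llcorner db=da\lrcorner S(b)$.

If $\sum a_i\,db_i=0$, it follows that $\sum a_iS(b_i)\llcorner dc=0$ for every $c$. The $dc$ generate $E$ as a right module, so $\sum a_iS(b_i)=0$. Thus $a\,db\mapsto aS(b)$ is a well-defined bimodule map. So is
$$s:T^2\to T^2,\qquad s(a\,db\otimes y)=aS(b)\llcorner y,$$
and $\nabla(ay)=a\nabla y+s(da\otimes y)$. In particular,
$$\nabla(a\,db)=aH(b)+s(da\otimes db),\qquad\overline\nabla(a\,db)=aH(b)+da\otimes db.\tag{7}$$

Subtracting these formulas shows that $s=1$ on $J=R$. As in Lemma 2, torsion-freeness gives $(1+s)T^2\subset R$, so $s^2=1$. Since $H(b)\in R$, (7) now gives $s\nabla=\overline\nabla$. So $\nabla$ is a QLC whose braiding fixes $R$ pointwise, and part 1 applies.

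**Part 4.** Let $\nabla$ be a real QLC with braiding $\sigma$. By Lemma 2, the QLCs with this braiding are the $\nabla+\widehat A$ with $A$ in
$$\mathcal K=\{A\in\mathcal Z\cap(R\otimes E):\ \sigma(A\llcorner x)=-x\lrcorner A\text{ for all }x\}.$$
The defining equation forces $A\in E\otimes R$. So $\mathcal K$ is the kernel of $\rho+\sigma_1$ on $\mathcal Z\cap\mathrm{Sym}^3$.

Applying $\dagger$ to that equation shows that $\mathcal K^\dagger=\mathcal K$. The QLC $\nabla+\widehat A$ is real exactly when $A=A^\dagger$. A $\dagger$-stable complex space is zero if and only if its $\dagger$-fixed part is zero. ∎

## 5. Existence of bimodule connections

### Proof of Theorem C

Injectivity of $L$ is Lemma 1. It gives bijectivity when $\dim\mathcal Z<\infty$.

For the second assertion in (a), note that $G$ and $(\cdot,\cdot)$ solve the conjugate equations for the completion of $E$. In a C\*-tensor category with simple unit, the intertwiner spaces between objects with conjugates are finite-dimensional [LR, §3]. The space $\mathcal Z$ embeds in the intertwiners from the unit to the completion of $T^3$.

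In case (b), the identity $\tau((X,Y))=\tau((Y,X))$ extends to every $T^n$ by induction:
$$\tau\big((x\otimes X,Y\otimes y)\big)=\tau\big((X,Y)(y,x)\big)=\tau\big((Y(y,x),X)\big)=\tau\big((Y\otimes y,x\otimes X)\big).$$
By Lemma 1, $\tau((\rho^3A-A,Y))=0$ for all $Y$. Taking $Y=(\rho^3A-A)^\dagger$ gives $\rho^3=1$. Hence $(1+\rho)(1-\rho+\rho^2)=2$.

Now assume that $L$ is bijective. Condition (ii) is clearly necessary, and (i) is necessary by Lemma 2. Assume both.

For any $\sigma$-connection $\nabla$, define $t(\nabla)$ and $C(\nabla)$ as in the statement. The tensor $N_\sigma(\nabla)$ is central by Lemma 2. The tensor $t(\nabla)$ is central because $(1-\Psi)(1+\sigma^{-1})=0$ makes the torsion left-linear. So $C(\nabla)\in\mathcal Z$.

Replacing $\nabla$ by $\nabla+\widehat A$ changes $t$ by $(1-\Psi\otimes1)A$. Since $K\otimes K-\sigma$ kills $R$, Lemma 2 gives
$$C(\nabla+\widehat A)=C(\nabla)+(\rho+\sigma_1)A+(K_1K_2-\sigma_1)A=C(\nabla)+LA .$$
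So $\nabla^{\mathrm{Kos}}$ is the unique $\sigma$-connection with $C=0$.

A QLC has $N_\sigma=t=0$, hence $C=0$, so it equals $\nabla^{\mathrm{Kos}}$. Conversely, $C=t=0$ implies $N_\sigma=0$. ∎

### Proof of Theorem D

Write $\nabla=\nabla_0$, $N=N_\sigma(\nabla)$ and $M=\nabla^{(2)}G=\sigma_2N$. The tensor $M$ is central by Lemma 2. Also $\sigma_1M=M$, because $\sigma$ is parallel and fixes $G$.

*The braid relation.* We have $\nabla^{(2)}(a\xi)-a\nabla^{(2)}\xi=\sigma_2\sigma_1(da\otimes\xi)$. Since $\sigma$ is parallel, this gives $\sigma_2\sigma_1\sigma_2=\sigma_1\sigma_2\sigma_1$.

The tensor product connection on $T^3$ has the two expressions
$$\nabla^{(3)}(\xi\otimes y)=\sigma_3(\nabla^{(2)}\xi\otimes y)+\xi\otimes\nabla y,\qquad
\nabla^{(3)}(y\otimes\xi)=\sigma_3\sigma_2(\nabla y\otimes\xi)+y\otimes\nabla^{(2)}\xi .$$
The first shows that $\nabla^{(3)}$ commutes with $\sigma_1$. The second, with the braid relation, shows that it commutes with $\sigma_2$.

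*Transparent tensors.* Call $X\in T^n$ *transparent* if $\sigma_1\cdots\sigma_n(X\otimes y)=y\otimes X$ for all $y\in E$.

The tensor $G$ is transparent. Indeed, the identity $\sigma_2(G\otimes y)=\sigma_1(y\otimes G)$ becomes (i) after contraction on both sides.

Apply $\nabla^{(3)}$ to $\sigma_1\sigma_2(G\otimes y)=y\otimes G$:
$$\sigma_1\sigma_2\sigma_3(M\otimes y)+\sigma_1\sigma_2(G\otimes\nabla y)=\sigma_3\sigma_2(\nabla y\otimes G)+y\otimes M .$$
If $\nabla y=\sum u\otimes v$, both terms containing $\nabla y$ equal $\sum u\otimes G\otimes v$. Hence $M$ is transparent. By the braid relation, $\sigma_1$ and $\sigma_2$ preserve the transparent elements of $\mathcal Z$.

*Their rotation.* Let $\epsilon_i$ contract factors $i,i+1$ with $(\cdot,\cdot)$. Condition (i) reads $\epsilon_i\sigma_{i+1}=\epsilon_{i+1}\sigma_i$. Since $(x,y)=(G,x\otimes y)$ and $\sigma G=G$, (6) gives $\epsilon_i\sigma_i=\epsilon_i$. Thus
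$$\epsilon_1\sigma_1\sigma_2\sigma_3=\epsilon_2\sigma_1\sigma_3=\epsilon_3\sigma_2\sigma_1 .$$
For transparent $X\in\mathcal Z$ this says $y\lrcorner X=(\sigma_2\sigma_1X)\llcorner y$. So $\rho X=cX$, where $c=\sigma_2\sigma_1$ satisfies $c^3=1$.

*Conclusion.* Let $A=\frac12(1-c-c^2)M$, which is central and transparent. From $\sigma_1M=M$ and $\sigma_1c=c^2\sigma_1$ we get $\sigma_1A=A$. So $\nabla+\widehat A$ is torsion-free. Moreover,
$$(\rho+\sigma_1)A=(c+1)A=-c^2M,\qquad\rho N=\sigma_2\sigma_1\sigma_2M=c^2M .$$
By Lemma 2, $\nabla+\widehat A$ is a QLC. It is unique by Theorem B. ∎

## 6. Proof of Theorem E

We recall the standard description of the deformation [CDV, BLS]. Let $\theta$ be a real skew $n\times n$ matrix, and put $\chi(k,m)=e^{\pi i\,k\cdot\theta m}$. The deformed product of homogeneous elements of degrees $k,m$ is $\chi(k,m)$ times their ordinary product. It extends continuously to smooth sections.

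Sections of an equivariant vector bundle form a finitely generated projective module over $B=C^\infty(M_\theta)$. The same factor $\chi$ identifies tensor products over $B$ with sections of the tensor product bundle.

Thus $T^k$ is the space of ordinary complex covariant $k$-tensors. The involution $\dagger$ is minus complex conjugation on one-forms, $R$ consists of the symmetric tensors, and the flip is a bimodule map. The spaces $\Omega^2,\Omega^3$ and the map $d$ are the ordinary ones. So $DG=d(\wedge G)$, and part 1 follows from Theorem A.

For part 2, an invariant Riemannian metric gives a Hermitian differential structure with $2\Psi-1$ equal to the flip. Positivity holds because a finite homogeneous frame remains a frame after deformation, as in [MR, §6.3].

The classical Levi-Civita connection $\nabla^g$ is equivariant. Each of its defining identities on homogeneous elements becomes the deformed identity after multiplication by a common factor $\chi$. So $\nabla^g$ is a QLC whose braiding is the flip. By Theorem B, it remains to show that every bimodule connection has this braiding.

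Let $\nabla^g+\widehat A$ be a $\sigma$-connection. With deformed products,
$$(Aa-aA)\llcorner x=(\sigma^{-1}-\mathrm{flip})(da\otimes x).$$
The right side comes from a bimodule map, so $Aa-aA=F\llcorner da$ for some $F\in T^4$.

Take $a$ homogeneous of degree $m$, and compare components of degree $k+m$. With *undeformed* products and contraction, we obtain
$$A_k\,(a-a\circ t_k)=F_k\llcorner da,\tag{8}$$
where $t_k\in\mathbb T^n$ acts in degree $m$ by $\chi(k,m)^{-2}$. By density, (8) holds for all smooth $a$.

Fix $p\in M$. If $t_kp\ne p$, choose $a$ with $da_p=0$ and $a(p)\ne a(t_kp)$. This shows $A_k(p)=0$. So, whether or not $t_kp=p$, the left side of (8) vanishes at $p$ for every $a$. Hence $F_k=0$ for all $k$, and $\sigma$ is the flip. ∎

## 7. Two examples

Both examples use matrix calculi of the type studied in [DM]. Let $B=C(Y,M_k)$ with $Y$ compact. Let $E$ be free on central orthonormal generators $e_i=e_i^\dagger$. Choose self-adjoint $\lambda_i\in B$, and put $\lambda=\sum\lambda_ie_i$ and $da=\lambda a-a\lambda$. We abbreviate $e_{ij}=e_i\otimes e_j$, and similarly $e_{ijl}$. Then $G=\sum e_{ii}$.

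**Lemma 3.** *Suppose*
$$\lambda\otimes\lambda=\xi_0+\sum_i\lambda_ic_i+\sum_ju_jr_j,$$
*where $\xi_0,c_i,r_j\in T^2$ are central and the elements $1,\lambda_i,u_j$ of $B$ are linearly independent at every point. Let $c$ be the bimodule map $e_i\mapsto c_i$. Then $E=\operatorname{span}B\,dB$, $J=\sum Br_j$, and for $R=J$,*
$$dx=\lambda\wedge x+x\wedge\lambda-\wedge c(x).$$

*Proof.* Every linear map on $M_k$ is a sum of maps $w\mapsto awb$. By pointwise independence, we can therefore prescribe $\sum a_lwb_l\in B$ arbitrarily and simultaneously for $w=1,\lambda_i,u_j$. When $\sum a_lb_l=0$ we have $\sum a_l\,db_l=\sum a_l\lambda b_l$. So $dB$ generates $E$.

In the definition of $J$ we may assume $\sum a_lb_l=0$, by adding a term with $b=1$. If also $\sum a_l\lambda b_l=0$, then
$$\sum da_l\otimes db_l=-\sum a_l(\lambda\otimes\lambda)b_l=-\sum_j\Big(\sum_la_lu_jb_l\Big)r_j .$$
This gives $J=\sum Br_j$.

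The two sides of the formula for $dx$ obey the same left Leibniz rule. For $x=db$ the right side is $\wedge\sum_j[u_j,b]r_j=0$. ∎

In both examples $R=J$, and $X,Z$ denote the anticommuting Pauli matrices.

### A non-concordant spectral triple with a Hermitian torsion-free connection

Let $Y=\{0\}\cup\{1/n:n\ge2\}$, with coordinate $t$, and let $k=4$. Put
$$\lambda_1=\sqrt{1-t}\,X\oplus1\oplus\sqrt{1-t},\qquad\lambda_2=Z\oplus0\oplus1 .$$
The resulting calculus is that of the spectral triple with Dirac operator
$$\bigoplus_{n\ge2}\big(n+\lambda_1(1/n)\otimes X+\lambda_2(1/n)\otimes Z\big)\quad\text{on}\quad\bigoplus_{n\ge2}\mathbb C^4\otimes\mathbb C^2 .$$

We have $\lambda_1^2=1-t\lambda_2^2$. The elements $1,\lambda_1,\lambda_2,[\lambda_1,\lambda_2]$ are independent in the first block. Also
$$1-\lambda_2^2=0\oplus1\oplus0,\qquad\lambda_1\lambda_2+\lambda_2\lambda_1=0\oplus0\oplus2\sqrt{1-t}.$$
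So Lemma 3 applies, with $(u_j)=(\lambda_1\lambda_2,\lambda_2\lambda_1,\lambda_2^2)$ and $c=0$. It gives
$$J=Be_{12}+Be_{21}+B(e_{22}-te_{11}).$$
The orthogonal complement of $J$ is $B(e_{11}+te_{22})$. The orthogonal projection $\Psi$ onto $J$ therefore defines a Hermitian differential structure.

In $\Omega^3$ every monomial other than $e_{111}$ vanishes, and the only remaining relation is $te_{111}=0$. Thus $\Omega^3\cong B/tB$. The tensor $\sqrt t\,e_{111}$ lies in the closure of $\operatorname{Im}P+\operatorname{Im}Q$ but not in this sum. Over a C\*-algebra, concordance is equivalent to this sum being closed [MR, §4.3]. So the structure is not concordant, and the theorem of [MR] does not apply.

Nevertheless,
$$DG=\wedge(\lambda\otimes G-G\otimes\lambda)=\wedge(\lambda_1e_{111}-\lambda_1e_{111})=0 .$$
By Theorem A, a Hermitian torsion-free connection exists.

### Condition (iii) cannot be dropped

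Let $B=M_{54}$. Taking direct sums over $(\alpha,\beta,\gamma)\in\{0,1,2\}^3$, put
$$\lambda_1=\bigoplus\alpha X,\qquad\lambda_2=\bigoplus(\beta X+\gamma Z),\qquad\lambda_3=\lambda_1\lambda_2+\lambda_2\lambda_1=\bigoplus2\alpha\beta .$$
Take $(u_j)=(\lambda_1^2,\lambda_2^2,\lambda_3^2,\lambda_1\lambda_3,\lambda_2\lambda_3,[\lambda_1,\lambda_2])$.

To check independence, expand each block in the basis $1,X,Z,XZ$. Up to constants, the coefficients of $1$ are $1,\alpha\beta,\alpha^2,\beta^2+\gamma^2,\alpha^2\beta^2$. Those of $X$ are $\alpha,\beta,\alpha^2\beta,\alpha\beta^2$, and that of $XZ$ is $\alpha\gamma$. Each family is independent on the grid.

By Lemma 3, $c_1=c_2=0$ and $c_3=\frac12(e_{12}+e_{21})$, and $J$ is the fixed space of
$$\sigma e_{ij}=q_{ij}e_{ji},\qquad q_{12}=q_{21}=-1,\quad q_{ij}=1\text{ otherwise}.$$
So $\sigma=2\Psi-1$. It satisfies (i), as one checks on the $e_i$. Since $G\in J$, Hermitian torsion-free connections exist by Theorem A.

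Condition (ii) holds with $\nabla_0x=\sigma(\lambda\otimes x)-x\otimes\lambda$. This connection has torsion $-\wedge c$, and
$$N_\sigma(\nabla_0)=\sigma_1(\lambda\otimes G)-\sigma_2(G\otimes\lambda)=0 .$$

A QLC with braiding $\sigma$ would be $\nabla_0+\widehat A$, where $A=\sum A_{ijl}e_{ijl}$ has scalar coefficients and $(\rho+\sigma_1)A=0$. Since $\rho e_{ijl}=e_{jli}$, this equation reads $A_{ijl}=-q_{lj}A_{lji}$. Hence $A_{ijl}=q_{lj}q_{ij}A_{ijl}$, which forces $A_{123}=A_{213}=0$.

On the other hand, vanishing of the torsion on $e_3$ requires $A_{123}+A_{213}=1$. So no QLC with braiding $2\Psi-1$ exists, although (i), (ii) and $DG=0$ all hold.

## References

* [A] P. Aschieri, *Cartan structure equations and Levi-Civita connection in braided geometry*, arXiv:2006.02761.
* [AH] J. Arnlind, V. Hildebrandsson, *On the existence of noncommutative Levi-Civita connections in derivation based calculi*, arXiv:2505.13984.
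* [AW] P. Aschieri, T. Weber, *Metric compatibility and Levi-Civita connections on quantum groups*, arXiv:2209.05453.
* [BGG] J. Bhowmick, B. Ghosh, S. Guin, *On two notions of torsion and metric compatibility of connections in noncommutative geometry*, arXiv:2509.11888.
* [BGKO] J. Bhowmick, B. Ghosh, A. Krutov, R. Ó Buachalla, *Levi-Civita connection on the irreducible quantum flag manifolds*, arXiv:2411.03102.
* [BGL] J. Bhowmick, D. Goswami, G. Landi, *On the Koszul formula in noncommutative geometry*, arXiv:1910.09306.
* [BLS] S. Brain, G. Landi, W. van Suijlekom, *Moduli spaces of instantons on toric noncommutative manifolds*, Adv. Theor. Math. Phys. 17 (2013).
* [BM] E. Beggs, S. Majid, *Quantum Riemannian Geometry*, Springer, 2020.
* [CDV] A. Connes, M. Dubois-Violette, *Noncommutative finite-dimensional manifolds I*, Comm. Math. Phys. 230 (2002).
* [DM] A. Dimakis, J. Madore, *Differential calculi and linear connections*, J. Math. Phys. 37 (1996).
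* [FMR] A. Flamant, B. Mesland, A. Rennie, *Comparison of Levi-Civita connections in noncommutative geometry*, J. Geom. Phys. 219 (2026), 105690; arXiv:2505.18692.
* [Jo] V. Jones, *Planar algebras, I*, arXiv:math/9909027.
* [LR] R. Longo, J. Roberts, *A theory of dimension*, K-Theory 11 (1997).
* [MR] B. Mesland, A. Rennie, *Existence and uniqueness of the Levi-Civita connection on noncommutative differential forms*, Adv. Math. 468 (2025), 110207; arXiv:2403.13735.
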